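# Thermal Linewidth in the Spectroscopy of Bose-Hubbard Mott Insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the microwave and laser line shapes of a bosonic Mott insulator at finite temperature. They hold for the untruncated Bose-Hubbard model in any dimension, at small but finite hopping $J$, uniformly in the volume. The second-order sum rule has been taken to imply an intrinsic linewidth of order $J$. We show that at zero temperature this moment comes from weak, distant satellites, and that the main line is an isolated delta function. At temperature $T$ its width is at most of order $J\theta^{1/2}$ for every recoil momentum, and at most of order $J\theta$ for most recoil momenta. Here $\theta=e^{-[\Delta-O(J)]/T}$, and $\Delta$ is the energy of the cheapest particle or hole. The second bound has the form of a Lorentzian wing, and we show by example that it is optimal. We also derive a second-order sum rule for each number-resolved line, which replaces the temperature-independent width used in the two-mode approximation.

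## I. Introduction

Interactions shift the internal transition of an atom in an optical lattice by an amount that depends on the occupation of its site. Microwave [1] and laser [2,3] experiments use this shift to resolve the number states of a Mott insulator. The width of each line limits this resolution. It also limits the coherence time of a clock operated in the insulator [4].

Hazzard and Mueller explained the line positions with the first-order sum rule, and later treated the zero-temperature spectrum in a random phase approximation [5]. Inaba and Yamashita [6] included photon recoil, finite temperature and the second-order sum rule. They found that hopping gives the spectrum of a Mott insulator a standard deviation $\gamma$ of order $J$, which they interpreted as an intrinsic lower limit on the linewidth. Their two-mode approximation therefore represents every normal-state line by a Gaussian of width $\gamma$. This scheme was used to analyze the experiment of Ref. [2]. More recent work treats the related problem of an impurity in a Bose-Hubbard bath by diagrammatic and Monte Carlo methods [7].

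There are reasons to expect a much narrower line. In magnetic resonance, weak satellites and wings can dominate a second moment [8]. A two-atom calculation for fermions shows that repulsion suppresses dephasing by tunneling [4]. In gapped spin chains, semiclassical and form-factor theories predict a width proportional to the density of thermal excitations [9]. Rigorous work on weakly coupled lattice systems has established stable quasiparticles at $T=0$ [10–12]. For spin systems it has also established exponential convergence of thermal expectation values as $T\to0$ [13]. We know of no corresponding theorem on the thermal linewidth of the Bose-Hubbard model.

In this paper we prove such a theorem. We dress the excitation operator so that it creates an exact eigenstate at $T=0$, and we estimate its equation of motion in the Gibbs state. A Hilbert-Schmidt estimate bounds the width by the square root of the defect density. A trace-norm estimate gives the first power of the density, on average over the recoil momentum.

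## II. Theory of the line shape

We first define the model and its spectrum. We then state the main result and discuss its meaning. We set $\hbar=k_B=1$.

### A. Model Hamiltonian

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge3$. The unexcited atoms are described by

$$
H=H_0+V,\qquad H_0=\sum_x h(n_x),\qquad V=\sum_bV_b, \tag{1}
$$

where $V_b=-J_ga_x^\dagger a_y$ and $b=(x,y)$ runs over ordered pairs of neighbors. The on-site energy is $h(j)=Uj(j-1)/2-\mu j+\text{const}$, with $U>0$. We take $(m-1)U<\mu<mU$ for an integer $m\ge1$, and fix the constant by $h(m)=0$. The cheapest defect then costs

$$\Delta=\min\{\mu-(m-1)U,\ mU-\mu\}.$$

In linear response the final states contain one excited atom, with position states $|x\rangle$. Their Hamiltonian is

$$
H'=H-\mu+U_{ge}\sum_x|x\rangle\langle x|\,n_x-J_e\sum_{x,\delta}|x\rangle\langle x+\delta|, \tag{2}
$$

where $\delta$ runs over the $2d$ nearest-neighbor vectors. This is the uniform case of the model of Ref. [6], for one final orbital. We write $J=\max(|J_g|,|J_e|)$.

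At $J=0$ the main line lies at $\bar\omega=(m-1)(U_{ge}-U)$. We assume that no other final state is degenerate with it. As shown in Sec. III D, this is ensured by

$$
rU_{ge}+lU\ne0 \tag{3}
$$

for all integers $r\ne0$ and $l$ with $r\ge1-m$ and $l\ge r(r-1)/2+\max(-r,0)$. Only a discrete set of ratios $U_{ge}/U$ is excluded, so attractive interactions are allowed. The condition always holds for $0<U_{ge}<2U$, and for every $U_{ge}>0$ if $m=1$.

### B. Spectroscopy

A photon with reduced wavevector $k\in(2\pi/L)\Lambda$ acts through

$$O_k=|\Lambda|^{-1/2}\sum_xe^{ik\cdot x}|x\rangle\otimes a_x .$$

Let $\rho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$ with $\beta=1/T$. In terms of the eigenstates of $H$ and $H'$, the spectrum per site is

$$
I_k(\omega)=\sum_{n,n'}\langle n|\rho|n\rangle\,|\langle n'|O_k|n\rangle|^2\,\delta(\omega-E'_{n'}+E_n). \tag{4}
$$

We write $I_k[\,\cdot\,]$ for the weight in a set of frequencies. Equivalently, $I_k$ is the spectral measure of the self-adjoint map $\mathcal LY=H'Y-YH$ on Hilbert-Schmidt operators, in the vector $\psi=O_k\rho^{1/2}$.

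The width assigned to the normal-state lines in Ref. [6] is given by

$$
\gamma^2=\sum_\delta|J_g-J_ee^{ik\cdot\delta}|^2 . \tag{5}
$$

### C. Bounds on the line shape

**Theorem 1.** *Fix $d$, $m$, $\mu/U$ and $U_{ge}/U$, subject to Eq. (3). There are positive constants $c$, $C_0$, $C$ and $w_*/U$, depending only on these parameters, with the following property. Let $J\le cU$, $L\ge3$ and $0\le T\le U$. For each $k$ there is a frequency $\omega_k$, independent of $T$, such that*

$$
\theta=e^{-(\Delta-C_0|J_g|)/T},\qquad W_k(w)=I_k\big[\,w<|\omega-\omega_k|\le w_*\big] \tag{6}
$$

*satisfy, for all $w>0$,*

$$
\big|I_k[\mathbb R]-m\big|\le C\theta,\qquad I_k\big[|\omega-\omega_k|>w_*\big]\le C\Big(\frac{J^2}{U^2}+\theta\Big), \tag{7a}
$$

$$
W_k(w)\le C\theta\Big(1+\frac{J^2}{w^2}\Big), \tag{7b}
$$

$$
\Big[\frac1{|\Lambda|}\sum_kW_k(w)^2\Big]^{1/2}\le C\theta\Big(1+\frac Jw\Big). \tag{7c}
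$$

*Here $C_0|J_g|<\Delta$, and $\theta=0$ at $T=0$.*

### D. Physical meaning of the bounds

At $T=0$, Eq. (7b) gives $W_k(w)=0$ for every $w>0$. Within a window of order $U$, the spectrum is therefore a single delta function. It carries a fraction $1-O(J^2/U^2)$ of the weight, for any recoil momentum.

At $T>0$ the line can broaden through collisions with thermal particles and holes, whose density is at most of order $\theta$. Suppose that $J/U$ and $\theta$ are small. Equations (7a) and (7b) then put 99% of the weight within a constant times $J\theta^{1/2}$ of $\omega_k$. By Chebyshev's inequality in $k$, Eq. (7c) reduces this distance to a constant times $J\theta$ for 99% of the momenta. The term $J\theta/w$ is the tail weight of a Lorentzian whose width is of order $J\theta$.

If $J_e=0$, the spectrum does not depend on $k$, and Eq. (7c) holds for each $k$ separately.

## III. Methods

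This section proves Theorem 1. We construct the ground state and show that operators which annihilate it are small in the Gibbs state. We then apply this to a dressed excitation operator.

We set $U=1$ and take $J$ sufficiently small. Constants $C$ are independent of $L$, $J$, $T$ and $k$, and $\|\cdot\|_p$ is the Schatten norm. Each sector of fixed atom number $N$ is finite dimensional, and all algebraic identities are understood sector by sector.

### A. Ground state

We use the Kirkwood-Thomas method [10,11] in the form given by Yarotsky [12]. We include the proof because the hopping is unbounded.

For an occupation configuration $\xi=(\xi_x)$, let $\operatorname{supp}\xi=\{x:\xi_x\ne m\}$ and $E(\xi)=\sum_xh(\xi_x)$. We abbreviate $x\in\operatorname{supp}\xi$ by $\xi\ni x$. The state with $m$ atoms on every site is $|\emptyset\rangle$. For a vector $v=\sum_\xi v(\xi)|\xi\rangle$, define the *creation operator*

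$$
\hat v=\sum_\xi v(\xi)\hat\xi,\qquad \hat\xi=\prod_{x\in\operatorname{supp}\xi}|\xi_x\rangle\langle m|_x .
$$

A product $\hat\xi\hat\zeta$ vanishes when the supports overlap, so all creation operators commute. We use the norms

$$|v|_1=\sum_\xi|v(\xi)|,\qquad |v|_E=\sum_\xi[1+E(\xi)]\,|v(\xi)|,$$

and set $|\hat v|_1=|v|_1$. The latter norm is submultiplicative and dominates the operator norm.

Let $q_b(\xi)=\sum_{x\in b\cap\operatorname{supp}\xi}(1+\xi_x)$. Since $h(j)$ is positive for $j\ne m$ and grows quadratically,

$$
\sum_bq_b(\xi)=4d\sum_{x\in\operatorname{supp}\xi}(1+\xi_x)\le CE(\xi). \tag{8}
$$

**Lemma 1.** *There is a translation-invariant, number-conserving $S=\sum_{\xi\neq\emptyset}s(\xi)\hat\xi$ such that $\Omega=e^S|\emptyset\rangle$ is an eigenvector of $H$, and*

$$|s|_*:=\max_x\sum_{\xi\ni x}E(\xi)|s(\xi)|\le C|J_g| .$$

*Proof.* Because $[H_0,\hat\xi]=E(\xi)\hat\xi$, the eigenvalue equation is

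$$
s(\xi)=-E(\xi)^{-1}\langle\xi|e^{-S}Ve^S|\emptyset\rangle,\qquad\xi\ne\emptyset. \tag{9}
$$

Expand the right side in nested commutators of $V_b$ with $\hat\xi^{(1)},\dots,\hat\xi^{(n)}$. Such a commutator vanishes unless every support meets $b$. Acting on $|\emptyset\rangle$, it gives at most $2^n$ basis vectors, each with a coefficient bounded by $C|J_g|\prod_iq_b(\xi^{(i)})$.

A site $x$ can belong to the resulting support only if $x\in b$ or $\xi^{(i)}\ni x$ for some $i$. By Eq. (8),

$$
\sum_\xi q_b(\xi)|s(\xi)|\le C|s|_*,\qquad \sum_{\xi\ni x}\sum_bq_b(\xi)|s(\xi)|\le C|s|_* .
$$

The $n$th term of Eq. (9) is thus an $n$-linear map of norm at most $|J_g|(n+1)C^{n+1}/n!$. For small $J_g$, the right side is a contraction on $|s|_*\le1$ and is bounded there by $C|J_g|$. Iteration from $s=0$ preserves both symmetries. ∎

### B. Operators that annihilate the ground state

Let $P_x=|m\rangle\langle m|_x$, $Q_x=1-P_x$, $g_x=1+n_x$, and $S_x=\sum_{\xi\ni x}s(\xi)\hat\xi$. Lemma 1 and Eq. (8) give $\|g_xS_x\|\le C|J_g|$. Since $[S,Q_x]=-S_x$,

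$$
D_x:=e^SQ_xe^{-S}=Q_x-S_x,\qquad D_x\Omega=0. \tag{10}
$$

Thus $D_x$ detects real defects and ignores the virtual pairs contained in $\Omega$. For an operator $Y$ we define

$$\mathcal N_p(Y)=\max_x\|g_xD_xY\|_p .$$

For any operator $M$, let $M^c$ be the unique creation operator with $M^c\Omega=M\Omega$. It is determined by $M^c|\emptyset\rangle=e^{-S}M\Omega$. The remainder $M^\circ=M-M^c$ annihilates $\Omega$. Note that $(\hat vM)^\circ=\hat vM^\circ$ and $\hat v^\circ=0$.

We also allow operators $M=\sum_{j\neq m}|j)\otimes M_j$ that write a label $j$ into an auxiliary register. The definitions then apply to each $M_j$, and $|\cdot|_1$ includes the sum over $j$.

We call $M$ *elementary of size $\sigma$* if it has three properties:

1. It acts on a set $X$ of at most three sites.
2. It sends each basis state $|\zeta\rangle$ of $X$ to a multiple of a basis state, with coefficient bounded by $\sigma\sum_{x\in X}(1+\zeta_x)$.
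3. Distinct basis states that it does not annihilate go to distinct basis states.

With $G_X=\sum_{x\in X}g_x$, the operator $MG_X^{-1}$ then has norm at most $\sigma$, both on Hilbert space and with respect to $|\cdot|_1$. An operator has *size at most $\sigma$* if it is a finite sum of terms $\hat\xi M$, with elementary $M$ whose sizes add up to at most $\sigma$.

For example, in $[V_b,\hat\xi]$ the factors of $\hat\xi$ outside $b$ can be pulled out to the left. What remains is a difference of two elementary operators of size $C|J_g|q_b(\xi)$. Hence

$$
[V,\hat\xi]\ \text{ has size at most }\ C|J_g|E(\xi). \tag{11}
$$

**Lemma 2.** *If $M$ has size at most $\sigma$, then $|M^c|_1\le C\sigma$, and $\|M^\circ Y\|_p\le C\sigma\,\mathcal N_p(Y)$ uniformly in $p\ge1$.*

*Proof.* It suffices to treat an elementary $M$. Let $S_X$ contain the terms of $S$ whose support meets $X$. The other terms commute with $M$, so $e^{-S}Me^S=e^{-S_X}Me^{S_X}$. We have $|e^{\pm S_X}|_1\le C$. For $x\in X$,

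$$g_xe^{S_X}|\emptyset\rangle=e^{S_X}[m+1+(n_x-m)S_x]|\emptyset\rangle,$$

and this vector has bounded $|\cdot|_1$ norm. The first claim follows.

Let $P_X=\prod_{x\in X}P_x$. In $e^{-S_X}Me^{S_X}P_X$, the sites of $X$ start in the state $|m\rangle$, and only creation operators act outside $X$. This operator is therefore a creation operator times $P_X$. Its action on $|\emptyset\rangle$ identifies it as $M^cP_X$. Conjugating by $e^S$ gives $M^\circ\Pi_X=0$, where $\Pi_X=\prod_{x\in X}\Pi_x$ and $\Pi_x=1-D_x=P_x+S_x$. Consequently

$$\|M^\circ Y\|_p\le\|M^\circ G_X^{-1}\|\sum_{x\in X}\|g_x(1-\Pi_X)Y\|_p ,$$

and the first factor is at most $C\sigma$.

The $\Pi_x$ commute, so in each term we may list $X=\{x,y,z\}$ starting from $x$ and write

$$1-\Pi_X=D_x+\Pi_xD_y+\Pi_x\Pi_yD_z ,$$

with fewer terms if $|X|<3$. Both $g_x\Pi_x$ and $\Pi_y$ have norm at most $C$. This proves the second claim. ∎

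### C. Thermal defects

**Lemma 3.** *For $\beta\ge1$ and $p=1,2$, we have $\mathcal N_p(\rho^{1/p})\le C\theta^{1/p}$.*

*Proof.* The operator $\Gamma_x=\sum_{j\ne m}|j)\otimes|m\rangle\langle j|_x$ moves a defect into the register. Let $\tilde h$ and $\tilde g$ act on the register as $h(j)$ and $1+j$, and set $A_x=\Gamma_xD_x$. Since $D_x=Q_xD_x$ and $\Gamma_x$ is isometric on the range of $Q_x$, we have $\|\tilde gA_xY\|_p=\|g_xD_xY\|_p$.

From $[H_0,\Gamma_x]=-\tilde h\Gamma_x$ we obtain

$$
M_x:=(H+\tilde h)A_x-A_xH=[V,\Gamma_x]-\sum_{\xi\ni x}s(\xi)\Big(E(\xi)\Gamma_x\hat\xi+[V,\Gamma_x\hat\xi]\Big).
$$

The first term has size at most $C|J_g|$, and $\Gamma_x\hat\xi$ has size at most one. The argument for Eq. (11), applied on $b\cup\{x\}$, bounds the size of $[V,\Gamma_x\hat\xi]$ by $C|J_g|E(\xi)$. By Lemma 1, $M_x$ has size at most $C|J_g|$.

Moreover $M_x\Omega=0$, because $\Omega$ is an eigenvector of $H$ annihilated by $A_x$. Thus $M_x=M_x^\circ$, and Lemma 2 gives $\|M_xY\|_p\le C|J_g|\mathcal N_p(Y)$.

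Now use Duhamel's formula in imaginary time,

$$
A_xe^{-tH}=e^{-t(H+\tilde h)}A_x+\int_0^te^{-(t-t')(H+\tilde h)}M_xe^{-t'H}\,dt' .
$$

For $0<t\le\beta$, set $f(t)=\mathcal N_{\beta/t}(\rho^{t/\beta})$ and $\kappa(t)=\|\tilde ge^{-t\tilde h}\|_{\beta/t}$. Since $\|\rho^{t/\beta}\|_{\beta/t}=1$, Hölder's inequality for Schatten norms yields

$$
f(t)\le C\kappa(t)+C|J_g|\int_0^t\kappa(t-t')f(t')\,dt' . \tag{12}
$$

The partition function, and with it the volume, has dropped out.

Let $\Phi(t)=1+t^{-1/2}$. For $j\ne m$, the number $h(j)-\Delta$ is nonnegative and grows as $j^2$. Therefore

$$
\kappa(t)\le e^{-t\Delta}\,\sup_{j\ne m}\Big[(1+j)e^{-t[h(j)-\Delta]/2}\Big]\Big[\sum_{j\ne m}e^{-\beta[h(j)-\Delta]/2}\Big]^{t/\beta}\le Ce^{-t\Delta}\Phi(t).
$$

For $a>0$ let $f_*=\sup_{t\le\beta}e^{(\Delta-a)t}f(t)/\Phi(t)$. This number is finite. Indeed, at fixed $L$ the Hamiltonian grows quadratically with $N$, so $\|(1+N)e^{-tH/2}\|=O(t^{-1/2})$, while $\|e^{-tH/2}\|_{\beta/t}$ stays bounded as $t\to0$.

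The inequality $\Phi(t)\le2+t^{-1/2}\mathbf 1_{t<1}$ gives

$$\int_0^t\Phi(t-t')\Phi(t')e^{-a(t-t')}dt'\le4/a+12 .$$

Equation (12) then implies $f_*\le C+C_1|J_g|(4/a+12)f_*$ for some constant $C_1$. Choose $a=C_0|J_g|$ with $C_0=16C_1$. For small $J_g\neq0$ the coefficient of $f_*$ is at most $1/2$, so $f_*\le2C$. Setting $t=\beta/p$ proves the lemma. If $J_g=0$, it follows directly from Eq. (12). ∎

Letting $\beta\to\infty$ shows that every ground state is annihilated by all the $D_x$. By Eq. (10), $\Omega$ is then the unique ground state, and Lemma 3 also holds at $T=0$.

### D. Dressed excitation operator

From now on, the vectors $v$ belong to the sector with $m|\Lambda|-1$ atoms. Let $\eta$ be the configuration with a single hole at the origin, and let $P_\perp=1-|\eta\rangle\langle\eta|$. With $\tau_x$ denoting translation by $x$, define

$$X_k(M)=|\Lambda|^{-1/2}\sum_xe^{ik\cdot x}|x\rangle\otimes\tau_x(M),$$

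so that $O_k=X_k(a_0)$. Equation (2) gives

$$
H'X_k(\hat v)-X_k(\hat v)H=X_k\big(B_k(v)\big), \tag{13}
$$

where $B_k$ is linear and

$$
B_k(\xi)=\lambda(\xi)\hat\xi+[V,\hat\xi]+U_{ge}\mathbf 1_{\xi_0=m}\,\hat\xi\,(n_0-m)-J_e\sum_\delta e^{ik\cdot\delta}\tau_\delta(\hat\xi). \tag{14}
$$

Here $\lambda(\xi)=E(\xi)+U_{ge}\xi_0-\mu$, and in particular $\lambda(\eta)=\bar\omega$.

We split $B_k(v)=\widehat{F_kv}+R(v)$ with $R(v)=B_k(v)^\circ$. This defines a matrix $F_k=\lambda+K_k$. The first and last terms of Eq. (14) are creation operators, so $R$ does not depend on $k$. Equation (11) and Lemmas 2 and 3 give

$$
\|R(v)\rho^{1/p}\|_p\le C\big(J|v|_E+|P_\perp v|_1\big)\theta^{1/p},\qquad p=1,2. \tag{15}
$$

Next, $(n_0-m)^c=(n_0-m)S_0$ has $|\cdot|_1$ norm at most $CJ$. Together with Eq. (11) and Lemma 2, this shows that the entries of $K_k$ are dominated by those of a nonnegative, $k$-independent matrix $\bar K$ with $|\bar Kv|_1\le CJ|v|_E$.

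To locate the unperturbed levels, put $\nu_x=\xi_x-m$. Using $\sum_x\nu_x=-1$, we find

$$
E(\xi)=h(m-1)+l,\qquad\lambda(\xi)-\bar\omega=rU_{ge}+l,
$$

where $l=\sum_x\nu_x(\nu_x+1)/2$ and $r=\nu_0+1$. The sites other than the origin hold $-r$ extra atoms in total, so $l\ge r(r-1)/2+\max(-r,0)$. Only $\eta$ has $r=l=0$. Since $|r|\le C(1+\sqrt l)$, Eq. (3) provides a constant $c_1>0$, independent of $L$, such that

$$
|\lambda(\xi)-\bar\omega|\ge2c_1[1+E(\xi)],\qquad\xi\ne\eta. \tag{16}
$$

**Lemma 4.** *The matrix $F_k$ has an eigenvector $u_k$ with $u_k(\eta)=1$ and a real eigenvalue $\omega_k$. Moreover:*

*(i) There is a $k$-independent $\bar u$ with $|u_k(\xi)|\le\bar u(\xi)$ and $|\bar u-\eta|_E\le CJ$.*

*(ii) One has $a_0^c=z\hat u_k+\hat v_0$ with $|z|\le C$ and $|v_0|_1\le CJ$. There are vectors $v_1,v_2,\dots$ and a constant $C_2$ such that $(F_k-\omega_k)v_{n+1}=v_n$ and $|v_{n+1}|_E\le C_2|v_n|_1$.*

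*Proof.* Let $|\omega-\bar\omega|\le c_1$. By Eq. (16), the inverse $\mathcal G(\omega)$ of $P_\perp(F_k-\omega)P_\perp$ on the range of $P_\perp$ is a convergent Neumann series, and $|\mathcal Gv|_E\le C|v|_1$. The vector

$$u(\omega)=\eta-\mathcal G(\omega)P_\perp K_k\eta$$

is an eigenvector with eigenvalue $\omega$ if $\omega-\bar\omega=\langle\eta|K_ku(\omega)\rangle$. The right side is analytic and $O(J)$. Rouché's theorem gives exactly one solution $\omega_k$, and we set $u_k=u(\omega_k)$.

By Eq. (13), the nonzero vector $X_k(\hat u_k)\Omega$ is an eigenvector of $H'$. Its energy differs from that of $\Omega$ by $\omega_k$, which is therefore real. For (i), replace $K_k$ by $\bar K$ and $-(\lambda-\omega_k)^{-1}$ by $[c_1(1+E)]^{-1}$ in the series for $u_k$.

For (ii), write $a_0=\sqrt m\,\hat\eta+a_0Q_0$ and use $Q_0\Omega=S_0\Omega$. The operator $a_0S_0$ has size at most $CJ$, so $|a_0^c-\sqrt m\,\hat\eta|_1\le CJ$.

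With $\mathcal G=\mathcal G(\omega_k)$, define $\pi(v)=\langle\eta|v-K_k\mathcal GP_\perp v\rangle$. Then $|\pi(v)|\le C|v|_1$, $\pi(\eta)=1$, and $\pi(u_k)=1+O(J^2)$. Choose $z$ so that $\pi(v_0)=0$. This gives $z=\sqrt m+O(J)$ and $|v_0|_1\le CJ$.

If $\pi(v_n)=0$, the vector $v'=\mathcal GP_\perp v_n$ solves $(F_k-\omega_k)v'=v_n$. We take $v_{n+1}=v'-u_k\pi(v')/\pi(u_k)$, which has the stated properties and again satisfies $\pi(v_{n+1})=0$. ∎

### E. Proof of Theorem 1

#### 1. Bounds at each momentum

Translation invariance gives $\|X_k(M)\rho^{1/2}\|_2=\|M\rho^{1/2}\|_2$. Hence $\chi(v)=X_k(\hat v)\rho^{1/2}$ obeys $\|\chi(v)\|_2\le|v|_1$. By Eqs. (13) and (15),

$$
\|\mathcal L\chi(v)-\chi(F_kv)\|_2\le C\big(J|v|_E+|P_\perp v|_1\big)\theta^{1/2}. \tag{17}
$$

Since $\mathcal L$ is a direct sum of finite blocks, this also shows that $\chi(v)$ lies in its domain. For $\varphi=\chi(u_k)$ we obtain

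$$
\|(\mathcal L-\omega_k)\varphi\|_2\le CJ\theta^{1/2},\qquad\|\psi-z\varphi-\chi(v_0)\|_2\le C\theta^{1/2}. \tag{18}
$$

The second inequality is Lemmas 2 and 3 applied to $a_0^\circ$.

Set $w_*=1/(2C_2)$, and let $\mathcal P$ be the spectral projection of $\mathcal L$ onto $|\omega-\omega_k|\le w_*$. Equation (18) gives $\|(1-\mathcal P)\psi\|_2\le C(J+\theta^{1/2})$, which is the second part of Eq. (7a). Since $S$ conserves the atom number, $N-m|\Lambda|=\sum_x(n_x-m)D_x$. The total weight $\mathrm{Tr}(n_0\rho)$ thus differs from $m$ by at most $C\mathcal N_1(\rho)$. This proves the first part.

We now show that $\chi(v_0)$ has almost no weight inside the window. Equation (17) and Lemma 4(ii) give

$$\|\mathcal P\chi(v_n)\|_2\le w_*\|\mathcal P\chi(v_{n+1})\|_2+C|v_{n+1}|_E\,\theta^{1/2}.$$

We iterate this inequality. Because $w_*C_2=1/2$, the remainder tends to zero and the series converges, so $\|\mathcal P\chi(v_0)\|_2\le CJ\theta^{1/2}$. If $\tilde I_k$ denotes the spectral measure of $\varphi$, Eq. (18) now implies

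$$
W_k(w)\le C\,\tilde I_k\big[|\omega-\omega_k|>w\big]+C\theta. \tag{19}
$$

By Eq. (18), the second moment of $\tilde I_k$ about $\omega_k$ is at most $CJ^2\theta$. Chebyshev's inequality proves Eq. (7b).

#### 2. Average over momenta

Consider the real-time correlation function $\mathcal C_k(t)=\langle\varphi,e^{-it(\mathcal L-\omega_k)}\varphi\rangle$. We have $(\mathcal L-\omega_k)\varphi=X_k(R(u_k))\rho^{1/2}$. In $\dot{\mathcal C}_k$, cyclicity of the trace combines the two factors $\rho^{1/2}$, and translation invariance removes one sum over sites. With Lemma 4(i), this gives

$$
|\dot{\mathcal C}_k(t)|\le\sum_{\xi,\zeta}\bar u(\xi)\bar u(\zeta)\Big|\sum_ye^{-ik\cdot y}f_{\xi\zeta}(y)\Big|, \tag{20}
$$

$$
f_{\xi\zeta}(y)=\mathrm{Tr}\Big[e^{itH}\,\tau_y(\hat\xi)^\dagger\,\langle y|e^{-itH'}|0\rangle\,R(\zeta)\rho\Big].
$$

Here $\langle y|\cdot|0\rangle$ refers only to the position of the excited atom. The functions $f_{\xi\zeta}$ do not depend on $k$.

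For any numbers $c_y$ with $\sum_y|c_y|^2=1$, the operator $\sum_yc_y\tau_y(\hat\xi)^\dagger\langle y|$ has norm at most one, by the Cauchy-Schwarz inequality. Thus $|\sum_yc_yf_{\xi\zeta}(y)|\le\|R(\zeta)\rho\|_1$. Maximizing over $c_y$ gives

$$\Big[\sum_y|f_{\xi\zeta}(y)|^2\Big]^{1/2}\le\|R(\zeta)\rho\|_1$$

for all $t$. We apply Minkowski's inequality and Parseval's identity to Eq. (20), and then Eq. (15) with $p=1$:

$$
\Big[\frac1{|\Lambda|}\sum_k|\dot{\mathcal C}_k(t)|^2\Big]^{1/2}\le|\bar u|_1\sum_\zeta\bar u(\zeta)\|R(\zeta)\rho\|_1\le CJ\theta. \tag{21}
$$

Finally, $w\int_0^{2/w}(1-\cos\omega t)\,dt\ge1$ whenever $|\omega|\ge w$. Hence

$$
\tilde I_k\big[|\omega-\omega_k|>w\big]\le w\int_0^{2/w}\!dt\int_0^t\!dt'\,|\dot{\mathcal C}_k(t')| .
$$

By Eq. (21), the root mean square of the right side is at most $CJ\theta/w$. Together with Eq. (19), this proves Eq. (7c). ∎

### F. Comparison with earlier approaches

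The moment expansion of Ref. [6] is applied to the bare operator $O_k$, which excites the main line and its satellites together. Equation (18) is a second-moment bound for an operator that, at $T=0$, excites the main line alone. This dressing adapts the quasiparticle constructions of Refs. [11,12], which concern bounded perturbations at zero temperature.

The finite-temperature steps are Lemma 3 and Eq. (21). Static estimates such as those of Ref. [13] control expectation values like $\mathrm{Tr}(\rho R^\dagger R)$, and hence a second moment. Section IV B shows that in a deep lattice the variance of the line is of order $J^2\theta$, so this route stops at the width $J\theta^{1/2}$. The improvement to $J\theta$ comes from the trace norm of $R\rho$.

## IV. Spectra in deep lattices

We now restore $U$ and obtain explicit formulas. We treat zero temperature first, then the temperature dependence of each line, and finally the optimality of Theorem 1.

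### A. Main line and satellites at zero temperature

Lemmas 1 and 4 use self-adjointness only to show that $\omega_k$ is real. The quantities $s$, $u_k$, $\omega_k$ and $v_0$ are therefore bounded analytic functions of complex $(J_g,J_e)$ in a polydisc independent of $L$. By Cauchy's estimates, their Taylor remainders are uniform in $L$.

One hop involving the origin connects $\eta$ to two kinds of configurations, $\alpha_\delta$ and $\alpha'_\delta$:

| Configuration | $(n_0,n_\delta)$ | Detuning | Matrix element |
|---|---|---|---|
| $\alpha_\delta$ | $(m,m-1)$ | $U_{ge}$ | $-(mJ_g+J_ee^{ik\cdot\delta})$ |
| $\alpha'_\delta$ | $(m-2,m+1)$ | $2U-U_{ge}$ | $-\sqrt{m^2-1}\,J_g$ |

All terms due to $\alpha'_\delta$ are absent for $m=1$. Second-order perturbation theory for the initial and final energies gives the familiar superexchange shift [14],

$$
\omega_k=\bar\omega+\sum_\delta\Big[\frac{2m(m+1)J_g^2}U-\frac{|mJ_g+J_ee^{ik\cdot\delta}|^2}{U_{ge}}-\frac{(m^2-1)J_g^2}{2U-U_{ge}}\Big]+O\Big(\frac{J^3}{U^2}\Big). \tag{22}
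$$

To first order, $S$ creates neighboring particle-hole pairs with amplitude $\sqrt{m(m+1)}\,J_g/U$, and $a_0^c|\emptyset\rangle=\sqrt m\,\eta+a_0S_0|\emptyset\rangle$. Subtracting $zu_k$ leaves $v_0=\sqrt m\sum_\delta(\mathcal A_\delta\alpha_\delta+\mathcal A'\alpha'_\delta)+O(J^2/U^2)$, where

$$
\mathcal A_\delta=\frac{(m+1)J_g}U-\frac{mJ_g+J_ee^{ik\cdot\delta}}{U_{ge}},\qquad
\mathcal A'=\sqrt{m^2-1}\,J_g\Big(\frac1U-\frac1{2U-U_{ge}}\Big).
$$

At $T=0$, Sec. III E shows that the weight outside the main line is exactly $\|\hat v_0\Omega\|^2/\|\Omega\|^2$. Since $\|Q_x\Omega\|\le C(J/U)\|\Omega\|$, the normalized states created from $\Omega$ by $\hat\alpha_\delta$ and $\hat\alpha'_\delta$ are orthonormal up to $O(J/U)$, and their norms differ from $\|\Omega\|$ by the same relative amount. The fraction $Z_k$ of the weight in the main line therefore satisfies

$$
1-Z_k=\sum_\delta\big(|\mathcal A_\delta|^2+\mathcal A'^2\big)+O(J^3/U^3). \tag{23}
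$$

For $U_{ge}=U$, the leading term is $\gamma^2/U^2$, and this weight lies at a detuning close to $U$. Its contribution to the second moment is $\gamma^2$. The satellite thus accounts for all of Eq. (5).

### B. Temperature dependence of each line

In a deep lattice, a separate sum rule holds for each number-resolved line. It follows from Van Vleck's prescription of retaining only resonant terms [8]. Let $p_j=e^{-\beta h(j)}/\sum_ie^{-\beta h(i)}$.

**Proposition 2.** *Let $U_{ge}/U$ be irrational. Fix $L\ge3$, any $T>0$ and $j\ge1$, and let $J\to0$ with $J_g/J$ and $J_e/J$ fixed. In the variable $[\omega-(j-1)(U_{ge}-U)]/J$, the spectrum converges vaguely to a line of weight $jp_j$, mean zero and variance $\gamma_j^2/J^2$, where*

$$
\gamma_j^2=\sum_\delta\Big[p_{j-1}\,|jJ_g-J_ee^{ik\cdot\delta}|^2+p_{j+1}\,(j+1)^2J_g^2\Big]. \tag{24}
$$

*Proof.* Write $\mathcal L=\mathcal L_0+\mathcal L_1$, with $\mathcal L_1$ linear in the hopping. Let $\mathcal P_j$ project onto the eigenvalue $(j-1)(U_{ge}-U)$ of $\mathcal L_0$. Degenerate perturbation theory applies in each number sector, and the sector weights are uniformly summable. The limit is therefore the spectral measure of $\mathcal P_j\mathcal L_1\mathcal P_j/J$ in the vector

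$$X_k\big(\sqrt j\,|j-1\rangle\langle j|_0\big)\rho_0^{1/2},$$

where $\rho_0$ is the Gibbs state at $J=0$. This vector has squared norm $jp_j$.

Because $U_{ge}/U$ is irrational, $\mathcal P_j$ retains only hops that conserve the two interaction energies separately. A hop of an unexcited atom must then exchange two occupations that differ by one, and its matrix element is $-J_g$ times the larger occupation. In the final state, the excited atom must share its site with $j-1$ unexcited atoms.

Place the excited atom at the origin in the final state. Hops away from the origin cancel between $H'$ and $H$. For each $\delta$, two initial occupations $(n_0,n_\delta)$ remain:

- The pair $(j-1,j)$ contributes through a hop before the excitation, or through a hop of the excited atom. The total amplitude is $\sqrt j\,(jJ_g-J_ee^{ik\cdot\delta})$.
- The pair $(j+1,j)$ contributes through a hop before the excitation, with amplitude $\sqrt j\,(j+1)J_g$.

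Their probabilities are $p_{j-1}p_j$ and $p_{j+1}p_j$. These terms are orthogonal to each other and to the starting vector. The mean therefore vanishes, and summing their squared norms and dividing by $jp_j$ gives Eq. (24). ∎

Equation (24) reduces to Eq. (5) for $j=1$ and $p_0\to1$. Thus $\gamma$ is the Doppler width of a nearly empty lattice. In a Mott insulator, $p_{m\pm1}$ are exponentially small, and so is $\gamma_m$. For microwaves with $k=0$ and $J_e=J_g$, Eq. (5) gives no broadening, whereas Eq. (24) is positive at every $T>0$.

### C. Optimality of the Lorentzian bound

**Proposition 3.** *Let $m=1$, $J_e=0$, $U_{ge}>0$ and $\mu\le U/2$. There is a constant $c>0$ such that*

$$
\liminf_{J\to0}W_k(aJ)\ge c\,e^{-\Delta/T}/a \tag{25}
$$

*whenever $L^d\le e^{\Delta/T}$ and one of the following holds:*

*(i) $d$ is arbitrary, $0<a\le c$, and $L$ exceeds a threshold $L_0(a)$.*

*(ii) $d=1$, $L$ is a multiple of 8, and $a=2/L$.*

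*Proof.* In Eq. (4), keep only the initial states that tend, as $J\to0$, to states with one hole and no multiply occupied site. Each has limiting probability $p_0p_1^{L^d-1}\ge ce^{-\Delta/T}$. In units of $J$, the hole moves with the hopping matrix $\mathsf t$ of the torus. After an excitation at the origin, it moves with the restriction $\mathsf t'$ to $\Lambda\setminus\{0\}$. By Eq. (22), $\omega_k/J\to0$.

Let $(\epsilon,\phi)$ and $(\epsilon',\phi')$ be the eigenpairs of $\mathsf t$ and $\mathsf t'$. It suffices to prove

$$\sum_{|\epsilon-\epsilon'|>a}|\langle\phi'|\phi\rangle|^2\ge c/a .$$

(i) The eigenvalue equations give $(\epsilon-\epsilon')\langle\phi'|\phi\rangle=\langle\phi'|\mathsf t|0\rangle\,\phi(0)$. The sum thus equals

$$\iint_{|\epsilon-\epsilon'|>a}\frac{d\sigma(\epsilon)\,d\sigma'(\epsilon')}{(\epsilon-\epsilon')^2},$$

where $\sigma$ is the spectral measure of $\mathsf t$ in $|0\rangle$, and $\sigma'$ is that of $\mathsf t'$ in $\mathsf t|0\rangle$. Both converge weakly as $L\to\infty$, since each of their moments becomes independent of $L$.

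The limit of $\sigma$ is the lattice density of states, which is bounded below on compact subsets of $(-2d,2d)$. The limit of $\sigma'$ has mass $2d$ and is supported in $[-2d,2d]$. It has no atom at $\pm2d$, because such an eigenvector would extremize the quadratic form of $\mathsf t$ on $\ell^2(\mathbb Z^d)$, where $\mathsf t$ has no eigenvectors. Hence, in the limit, $\epsilon-\epsilon'$ has a density bounded below near zero. For large $L$, the open region $a<|\epsilon-\epsilon'|<2a$ contributes at least $c/a$.

(ii) Take $\phi(x)=\sqrt{2/L}\cos qx$, with $q\in(2\pi/L)\mathbb Z$ and $\pi/4\le q\le3\pi/4$. There are more than $L/4$ such states, and each has weight $1-2/L$ away from the origin. The final states are proportional to $\sin(\pi nx/L)$, and reflection symmetry allows only odd $n$. Then $|\pi n/L-q|\ge\pi/L$, so

$$|\epsilon-\epsilon'|\ge(2\pi/L)\sin(\pi/8)>a .$$

The sum is therefore at least $3L/16=3/(8a)$. ∎

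Case (i) shows that, as a bound uniform in $L$ and $J$, Eq. (7c) has the optimal dependence on both $\theta$ and $w$ in every dimension. In case (ii) with $L$ close to $e^{\Delta/T}$, a fixed fraction of the line is displaced by at least a constant times $Je^{-\Delta/T}$.

## V. Summary

We have proved that small hopping alone does not broaden the main line of a uniform Bose-Hubbard Mott insulator. At zero temperature the line is an isolated delta function, and the variance found in Ref. [6] belongs to its satellites. At finite temperature the width is at most of order $J\theta^{1/2}$ for every recoil momentum, and at most of order $J\theta$ for most momenta. For deep lattices, Eq. (24) gives the variance of each line at any temperature and replaces Eq. (5).

We have not evaluated the admissible range of $J/U$ numerically, and we have not treated the trap or the superfluid phase. It remains open whether Eq. (7c) holds at every single momentum when $J_e\ne0$. Our lower bounds concern finite lattices as $J\to0$, so they do not establish a Lorentzian line shape in infinite volume at fixed hopping.
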